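\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\al}{\alpha}
\newcommand{\bb}{\beta}
\newcommand{\ww}{\wedge}

\title[Invariants of families and single foliations]{Godbillon-Vey invariants of families\\ and cobordism of single foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Godbillon-Vey invariants of a family of foliations obstruct cobordisms
that vary smoothly with the parameter. We prove that, for transversely
holomorphic foliations, they also obstruct the cobordism of almost every
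individual member. It follows that in complex codimension $q$ and every
dimension $n\geq 2q+2$ these foliations are not classified up to cobordism by
characteristic numbers, nor by any other measurable numerical invariants.
\end{abstract}

\maketitle

Characteristic numbers determine the cobordism class of a manifold. Since
Thurston~\cite{Th} showed that the Godbillon-Vey number varies continuously,
one has wanted to know whether the same holds for foliations, once the
secondary numbers are included. See~\cite{Ghys} for this question in
codimension one, and~\cite{KMM} for recent work on its real analytic form. In
this paper we answer it for transversely holomorphic foliations of complex
codimension $q$ in all dimensions $n\geq 2q+2$. The answer is negative, and the
obstruction comes from the invariants of families.

Suppose that a family $\FF_t$ is defined by $q$-forms $\al$ with
$d\al=\bb\ww\al$. Kotschick~\cite{K} proved that
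$\dot\bb\ww\bb\ww(d\bb)^q$ represents a well-defined class $TGV(\FF_t)$; for
$q=1$ the class goes back to~\cite{GFF,Fuks}, see also~\cite{Lo}. It is
invariant under cobordisms depending smoothly on $t$. As it involves a
derivative in $t$, it does not appear to say anything about a single foliation.

Our first result, Theorem~\ref{t:vanish}, is that it does. For a transversely
holomorphic family on a closed oriented manifold of dimension $2q+2$, the number
$TGV(\FF_t)$ vanishes at almost every $t$ for which $\FF_t$ bounds. The
cobordisms for different $t$ need not be related in any way, and may live on
different manifolds. There is a corresponding statement in every higher
dimension, with differential forms on a higher-dimensional parameter space in
place of $TGV$.

The second result, Theorem~\ref{t:main}, draws the consequences. For
$n\geq 2q+2$ no countable collection of measurable numerical invariants
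separates the cobordism classes. Moreover, the cobordism group contains a
rational vector space of the dimension of the continuum on which all additive
measurable invariants vanish, in particular all characteristic numbers. The
simplest examples are the foliations of $T^2\times S^2$ obtained by suspending
two rotations of the Riemann sphere about a common axis. A dense set of them
bound, but almost none do.

The strategy is that of Mumford's theorem~\cite{Mu} on rational equivalence of
zero-cycles. All cobordisms are arranged into countably many
finite-dimensional families, and a differential form then shows that each
family accounts for only a small set of boundaries. The finite-dimensionality
comes from Kuranishi's method~\cite{Ku}, which was adapted to transversely
holomorphic foliations in~\cite{DK,GHS}. The outcome resembles Dehn's solution
of Hilbert's third problem, cf.~\cite{Du}.

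The closest earlier work that I know is due to Asuke~\cite{As1}, who showed that
$TGV$ can be non-zero for transversely holomorphic families, and who studies
further classes of deformations in~\cite{As2}. For several parameters
see~\cite{Ho,Kh}. Those papers concern families, not the cobordism classes of
their members. For piecewise linear foliations, invariants of Dehn type are
contained in Greenberg's computation of the classifying space~\cite{Gr}.

I should say plainly what is not achieved. The proof depends on ellipticity. It
does not decide the classification problem for arbitrary smooth or real
analytic foliations, nor for arbitrary holomorphic Haefliger structures.

In Section~\ref{s:inv} we define the invariants, for families that are only
integrable to first order. Section~\ref{s:fin} constructs the
finite-dimensional families, and Section~\ref{s:van} proves the vanishing
theorem. We calculate examples in Section~\ref{s:ex} and apply them to the
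cobordism groups in Section~\ref{s:cob}. Section~\ref{s:last} collects some
comments.

Manifolds, maps and families are of class $C^\infty$, and parameter spaces are
real second countable manifolds. Differential forms are complex-valued. From now
on, \emph{foliation} means transversely holomorphic foliation of complex
codimension $q\geq 1$.

\section{The invariants of a family}\label{s:inv}

An \emph{almost foliation} on $M$ is a complex subbundle
$N\subset T^*M\otimes\C$ of rank $q$ with $N\cap\overline N=0$. A
\emph{defining form} is a nowhere vanishing section $\al$ of $\Lambda^qN$;
these always exist locally. We call $N$ \emph{integrable} if locally
$d\al=\bb\ww\al$ for some $\bb$. By Nirenberg's theorem~\cite{Ni} this holds if
and only if $N$ is locally spanned by $dz_1,\dots,dz_q$ for a submersion $z$ to
$\C^q$. Thus foliations are the same as integrable almost foliations. A map
$\psi$ into $M$ is \emph{transverse} to $N$ if $\psi^*$ is injective on
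$N\oplus\overline N$ at each point, and then $\psi^*N$ is an almost foliation.

Let $M$ be compact, possibly with boundary, and let $N_t$ be a family of almost
foliations, for $t$ near $0\in\R^k$. We write $O(t^2)$ for a smooth family of
forms vanishing at $t=0$ together with its first derivatives in $t$. The family
is \emph{integrable to first order} if locally
\begin{equation}\label{eq:da}
d\al=\bb\ww\al+O(t^2) \ .
\end{equation}

Assume this. The line bundles $\Lambda^qN_t$ are smoothly isomorphic to one
another, so we can choose local defining forms $\al_i$ with $\al_i=g_{ij}\al_j$
and $g_{ij}$ independent of $t$. Using a partition of unity, we choose $\bb_i$
satisfying~\eqref{eq:da} and $\bb_i-\bb_j=d\log g_{ij}$. Then $d\bb_i$ and the
derivatives of $\bb_i$ with respect to $t$ are globally defined. Denote by
$\dot\bb_a$ the derivative with respect to $t_a$, and set, at $t=0$,
$$
\omega=\dot\bb_1\ww\dots\ww\dot\bb_k\ww(d\bb)^q \ .
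$$
If a global defining form $\al$ is given, we use it for all $\al_i$, and also
set
$$
\theta=\dot\bb_1\ww\dots\ww\dot\bb_k\ww\bb\ww(d\bb)^q \ .
$$
Up to sign, $\theta$ is the form of Godbillon-Vey and Bott for $k=0$, and is the
form representing $TGV$ for $k=1$.

\begin{prop}\label{p:inv}
The forms $\omega$ and $\theta$ are closed. The class $[\omega]$ is independent
of all choices, and $[\theta]$ depends only on the family and on the homotopy
class of the defining form at $t=0$. Moreover:
\begin{enumerate}
\item Families that agree to first order at $t=0$ have the same classes.
\item If $\psi_t\colon M'\to M$ is a family of maps from a closed manifold, with
$\psi_0$ transverse to $N_0$, then $\psi_t^*N_t$ is integrable to first order,
and its classes are $\psi_0^*[\omega]$ and $\psi_0^*[\theta]$.
\end{enumerate}
\end{prop}
\begin{proof}
Applying $d$ to~\eqref{eq:da} gives $d\bb\ww\al=O(t^2)$. So up to an error
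$O(t^2)$, the form $d\bb$ lies in the ideal generated by $N_t$. Since $N_t$ has
rank $q$, this implies $(d\bb)^{q+1}=O(t^2)$. At $t=0$ we obtain
$$
(d\bb)^{q+1}=0 \ , \qquad d\dot\bb_a\ww(d\bb)^q=0 \ ,
$$
and therefore $d\omega=0$ and $d\theta=0$.

Let $(\al_i',\bb_i')$ be another choice, on the same cover without loss of
generality. Multiplying the $\al_i'$ by functions independent of $t$ changes the
$\bb_i'$ by closed forms independent of $t$, and does not affect $\omega$. So we
may assume that $\al_i'=\al_i$ at $t=0$. The quotients $\al_i'/\al_i$ then define
a global function, and $\al_i'=e^h\al_i$ for some function $h$. In the case of
$\theta$, the relation $\al'=e^h\al$ holds because the defining forms are
homotopic. On $M\times[0,1]$, with coordinate $\tau$ on the interval, put
$$
\tilde\al_i=e^{\tau h}\al_i \ , \qquad
\tilde\bb_i=(1-\tau)\bb_i+\tau(\bb_i'-d_Mh)+d(\tau h) \ .
$$
These are admissible choices for the pullback of $N_t$. They give a closed form
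on $M\times[0,1]$ which restricts to the two given forms at the two ends. Hence
those are cohomologous.

If $N_t'$ agrees with $N_t$ to first order, projecting the $\al_i$ to
$\Lambda^qN_t'$ changes them by $O(t^2)$ and preserves the $g_{ij}$. The same
$\bb_i$ can then be used for both families. This proves (1).

For (2), pull back $N_t$ to $M'\times[0,1]$ by the maps
$(x,\tau)\mapsto\psi_{\tau t}(x)$. Condition~\eqref{eq:da} is preserved, so this
family has well-defined classes. They restrict to the classes of
$\psi_0^*N_t$ at one end and to those of $\psi_t^*N_t$ at the other. For
$\psi_0^*N_t$ we can simply pull back all choices.
\end{proof}

Now let $\FF_s$, for $s\in S$, be a family of foliations on a closed oriented
manifold $M$ of dimension $n$. We may take the $\dot\bb_a$ to be the derivatives
along any tangent vectors $u_1,\dots,u_k\in T_sS$. The result is alternating and
multilinear in these vectors. Integrating over $M$, we obtain a $k$-form
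$\omega_\FF$ on $S$ if $n=2q+k$. If defining forms are given and $n=2q+k+1$, we
obtain a $k$-form $\theta_\FF$. For one parameter and $n=2q+2$ we have
$\theta_\FF=\pm TGV(\FF_t)\,dt$.

\section{Finite-dimensional families of cobordisms}\label{s:fin}

A foliation $\FF$ on a closed oriented manifold $M$ \emph{bounds} if $M$ is the
boundary of a compact oriented manifold $W$ carrying a foliation that is
transverse to $M$ and restricts to $\FF$. Flowing along a vector field tangent
to the leaves gives a collar on which the foliation is a product. Cobordisms can
therefore be glued, and disjoint union defines the cobordism group $\CC_{n,q}$
in dimension $n$. There is a variant in which all foliations carry defining
forms.

It is convenient to use a weaker notion. Call $\FF$ \emph{null-homologous} if
there are a closed manifold $X$, a foliation $\GG$ on $X$, and a transverse map
$\psi\colon M\to X$ with
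$$
\psi^*\GG=\FF \ , \qquad \psi_*[M]=0\in H_n(X,\Q) \ .
$$
In the variant with defining forms, we require $\GG$ to have a defining form
whose pullback is homotopic to the given one. A foliation that bounds is
null-homologous: take for $X$ the double of $W$.

Fix a foliation $\GG_0$ on a closed manifold $X$. Let $E\subset TX\otimes\C$ be
its annihilator, let $Q=(TX\otimes\C)/E$, and let $A^j$ be the space of sections
of $\Lambda^jE^*\otimes Q$. In the frame of $Q$ dual to $dz_1,\dots,dz_q$, we
define $D\colon A^j\to A^{j+1}$ by differentiating the coefficients along $E$.
This is independent of the chart because the transition maps are holomorphic.
The symbol of $D$ at a real covector $\xi\neq0$ is exterior multiplication by
$\xi|_E$, which is non-zero because $\GG_0\cap\overline{\GG_0}=0$. Thus $(A^*,D)$
is an elliptic complex. Choose metrics, and let $\Delta=DD^*+D^*D$.

Identify $E^*$ with a complement to $\GG_0$ in $T^*X\otimes\C$. The almost
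foliations near $\GG_0$ are then the bundles $N(\phi)$ spanned by the forms
$dz_i+\phi_i$, for small $\phi\in A^1$. The integrability condition reads
\begin{equation}\label{eq:mc}
D\phi+R(\phi)=0 \ ,
\end{equation}
where $R$ is a polynomial in $\phi$ and its first derivatives without terms of
degree less than two.

The orthogonal complement $\nu\subset TX$ of the leaves projects isomorphically
to $Q$ as a real bundle. So we regard $v\in A^0$ as a vector field, and put
$e_v(x)=\exp_x v(x)$. For small $v$ and $\phi$ we have
$e_v^*N(\phi)=N(\phi*v)$. The value of $\phi*v$ at $x$ is a smooth function of
the $1$-jet of $v$ at $x$ and of $\phi(e_v(x))$. Since
$z\circ e_v=z+dz(v)+\dots$, the derivative of $v\mapsto 0*v$ at $v=0$ is $D$.

The next lemma is the part of Kuranishi theory that we need,
cf.~\cite{Ku,DK,GHS}. For non-integral $r$ we write $C^r$ for the H\"older
spaces.

\begin{lem}\label{l:kur}
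There is a smooth family $N_b$ of almost foliations on $X$, parametrised by a
ball $B$ in a finite-dimensional vector space, with $N_0=\GG_0$ and the following
property. Given $\epsilon>0$, every foliation $\GG$ sufficiently $C^\infty$-close
to $\GG_0$ satisfies $f^*\GG=N_b$ for some $|b|<\epsilon$ and some diffeomorphism
$f$ that is $\epsilon$-close to the identity in $C^4$.
\end{lem}
\begin{proof}
The map $\phi\mapsto\Delta\phi+D^*R(\phi)$ is smooth from $C^{7/2}$ to the
subspace of $C^{3/2}$ orthogonal to $\ker\Delta$. Its derivative at $0$ is
$\Delta$, which is surjective onto that subspace. By the implicit function
theorem, the small solutions of
\begin{equation}\label{eq:kur}
\Delta\phi+D^*R(\phi)=0
\end{equation}
form a smooth family $\phi_b$, parametrised by their harmonic parts
$b\in\ker\Delta$. Equation~\eqref{eq:kur} is elliptic at small solutions, and the
derivatives of $\phi_b$ in $b$ satisfy linear elliptic equations. Hence
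$\phi_b(x)$ is smooth in $(x,b)$. Put $N_b=N(\phi_b)$.

Let $\GG=N(\phi)$, and consider $F_\phi(v)=D^*(\phi*v)$ as a map from a small
ball in $C^{9/2}\cap(\ker D)^\perp$ to $C^{5/2}\cap(\ker D)^\perp$. We have
$F_0(0)=0$, and the derivative of $F_0$ at $0$ is the isomorphism $D^*D$. As
$\phi\to0$ in $C^\infty$, the maps $F_\phi$ converge to $F_0$ in the $C^1$ sense.
So $F_\phi$ has a zero $v$, which tends to $0$ with $\phi$, and which is smooth by
elliptic regularity. Now $\phi*v$ is small in $C^{7/2}$, satisfies~\eqref{eq:mc},
and is annihilated by $D^*$. It therefore solves~\eqref{eq:kur} and equals some
$\phi_b$. Take $f=e_v$.
\end{proof}

We also have to control the maps $\psi$.

\begin{prop}\label{p:fin}
Let $\FF_s$, $s\in S$, be a family of foliations on a closed oriented manifold
$M$. There are countably many collections, each consisting of
\begin{itemize}
\item a closed manifold $X$, a manifold $Y$ and a smooth map $\pi\colon Y\to S$,
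\item a smooth family $N_y$, $y\in Y$, of almost foliations on $X$,
\item a smooth family of maps $\psi_y\colon M\to X$, transverse to $N_y$, with
$(\psi_y)_*[M]=0$ in rational homology,
\end{itemize}
such that every $s$ for which $\FF_s$ is null-homologous lies in $\pi(Z)$ for one
of them, where
$$
Z=\{\,y\in Y \mid N_y \text{ is integrable and } \psi_y^*N_y=\FF_{\pi(y)}\,\} \ .
$$
In the variant with defining forms, the $N_y$ carry a smooth family of defining
forms, whose pullbacks for $y\in Z$ are homotopic to the given ones.
\end{prop}
\begin{proof}
There are only countably many closed manifolds up to diffeomorphism. For each
$X$, consider the triples $(s,\GG,\psi)$ exhibiting $\FF_s$ as null-homologous.
With the $C^\infty$ topology they form a second countable space. So it suffices
to construct a collection that accounts for a neighbourhood of a given triple
$(s_0,\GG_0,\psi_0)$.

Let $N_b$ be the family of Lemma~\ref{l:kur}, and let $(A_M^*,D_M)$ be the
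elliptic complex of $\FF_{s_0}$. By transversality, $A_M^0$ is the space of
sections of $\psi_0^*\nu$. For small $w\in A^0_M$ put
$\psi_w(x)=\exp_{\psi_0(x)}w(x)$. Describe $\psi_w^*N_b$ and $\FF_s$ by elements
$\chi(w,b)$ and $\chi_s$ of $A_M^1$. The map
$$
(w,b,s)\longmapsto D_M^*\big(\chi(w,b)-\chi_s\big)
$$
is smooth from a neighbourhood of $(0,0,s_0)$ in $C^{5/2}\times B\times S$ to
$C^{1/2}\cap(\ker D_M)^\perp$. Its derivative in $w$ at that point is
$D_M^*D_M$, which is surjective with finite-dimensional kernel. Near $(0,0,s_0)$
its zero set is thus a finite-dimensional manifold $Y$. For $y=(w,b,s)\in Y$ put
$N_y=N_b$, $\psi_y=\psi_w$ and $\pi(y)=s$. By elliptic regularity $\psi_y(x)$ is
smooth in $(x,y)$. After shrinking $Y$, all $\psi_y$ are transverse to $N_y$ and
homotopic to $\psi_0$. If $\GG_0$ has a defining form, its projections to the
$\Lambda^qN_y$ have the required property for $y$ close to $(0,0,s_0)$.

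Let $(s,\GG,\psi)$ be a triple close to the given one, and choose $f$ and $b$ as
in Lemma~\ref{l:kur}. Then $N_b$ is a foliation, the map $\psi'=f^{-1}\circ\psi$
is $C^4$-close to $\psi_0$, and $(\psi')^*N_b=\FF_s$. For each $x\in M$, the
plaque of $N_b$ through $\psi'(x)$ meets the small normal disc
$\exp(\nu_{\psi_0(x)})$ transversely in one point. This point is $\psi_w(x)$ for a
smooth section $w$, and $w$ is $C^3$-small because the leaves of $N_b$ are
$C^\infty$-close to those of $\GG_0$. The local submersions $z$ defining $N_b$ are
constant on plaques, so $z\circ\psi_w=z\circ\psi'$. Hence $\psi_w^*N_b=\FF_s$.
This shows that $(w,b,s)$ belongs to $Y$, and in fact to $Z$.
\end{proof}

\section{The vanishing theorem}\label{s:van}

The set $Z$ in Proposition~\ref{p:fin} need not be a manifold, and need not
contain any smooth arcs. This is why we allowed families that are integrable only
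to first order.

For any subset $Z$ of a manifold $Y$ and any $y\in Z$, let $T_yZ\subset T_yY$ be
the common kernel of the differentials of all smooth functions, defined near $y$,
that vanish on $Z$.

\begin{lem}\label{l:sard}
Let $\pi\colon Y\to S$ be smooth, and let $Z\subset Y$ be any subset. For almost
every $s\in S$, all $y\in Z\cap\pi^{-1}(s)$ satisfy $d\pi(T_yZ)=T_sS$.
\end{lem}
\begin{proof}
Let $Z_e$ be the set of $y\in Z$ with $\dim T_yZ=e$. Near a point of $Z_e$ choose
$\dim Y-e$ functions that vanish on $Z$ and have independent differentials. Their
common zero set is an $e$-dimensional submanifold $Y'$ which locally contains
$Z$. At every $y\in Z_e\cap Y'$ we have $T_yZ\subset T_yY'$, and equality holds
because the dimensions agree. Countably many such $Y'$ cover each $Z_e$. Apply
Sard's theorem to the restrictions of $\pi$ to these submanifolds.
\end{proof}

\begin{thm}\label{t:vanish}
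Let $\FF_s$, $s\in S$, be a smooth family of transversely holomorphic foliations
of complex codimension $q$ on a closed oriented $n$-manifold $M$.
\begin{enumerate}
\item If $n=2q+k$, then the $k$-form $\omega_\FF$ vanishes at almost every $s$ for
which $\FF_s$ is null-homologous.
\item If the family has defining forms and $n=2q+k+1$, then the $k$-form
$\theta_\FF$ vanishes at almost every $s$ for which $\FF_s$, with its defining
form, is null-homologous.
\end{enumerate}
In particular, these forms vanish at almost every $s$ for which $\FF_s$ bounds.
\end{thm}
\begin{proof}
Apply Lemma~\ref{l:sard} to each of the countably many collections in
Proposition~\ref{p:fin}. Outside a null set of parameters, if $\FF_s$ is
null-homologous then for one of the collections there is a point $y\in Z$ with
$\pi(y)=s$ and $d\pi(T_yZ)=T_sS$.

Let $u_1,\dots,u_k\in T_sS$. Choose a smooth map $t\mapsto y(t)$ from a
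neighbourhood of $0\in\R^k$ to $Y$, with $y(0)=y$, whose partial derivatives at
$0$ lie in $T_yZ$ and project to the $u_a$. Every smooth function on $Y$ that
vanishes on $Z$ becomes $O(t^2)$ after composition with this map.

We use this twice. At each point of $X$, the obstruction to integrability of
$N_y$, that is, the class of $d\al$ modulo multiples of $\al$, is given in a local
frame by smooth functions of $y$ that vanish on $Z$. So $N_{y(t)}$ is integrable
to first order. In the same way, at each point of $M$ the difference between
$\psi_y^*N_y$ and $\FF_{\pi(y)}$, taken in a chart of the Grassmannian, vanishes
on $Z$. So the families $\psi_{y(t)}^*N_{y(t)}$ and $\FF_{\pi(y(t))}$ agree to
first order.

Let $[\omega]\in H^n(X,\C)$ be the class of $N_{y(t)}$. By
Proposition~\ref{p:inv},
$$
\omega_\FF(u_1,\dots,u_k)=\langle\psi_y^*[\omega],[M]\rangle
=\langle[\omega],(\psi_y)_*[M]\rangle=0 \ .
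$$
The argument for $\theta_\FF$ is identical, using the defining forms supplied by
Proposition~\ref{p:fin}.
\end{proof}

\begin{cor}\label{c:tgv}
Let $\FF_t$ and $\FF_t'$ be smooth one-parameter families, with defining forms, on
closed oriented manifolds of dimension $2q+2$. Suppose that for each $t$
separately $\FF_t$ is cobordant to $\FF_t'$, by a cobordism carrying a defining
form. Then $TGV(\FF_t)=TGV(\FF_t')$ for all $t$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{t:vanish} to the disjoint union, with one orientation reversed.
The two numbers agree for almost all $t$, and are continuous in $t$.
\end{proof}

\section{Suspensions of rotations}\label{s:ex}

Let $T^m=\R^m/\Z^m$ have coordinates $x_1,\dots,x_m$, and for $s\in\R^m$ put
$\sigma=\sum s_j\,dx_j$. Both examples below are suspensions over $T^m$ of $m$
elements of a circle action, with angles $-s_1,\dots,-s_m$.

First let $M=T^m\times\C P^q$. Let $V$ be the holomorphic vector field on $\C P^q$
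given in affine coordinates by $w_1\,\partial/\partial w_1$. For each local
holomorphic volume form $\mu$, the form $\al=\mu+i\sigma\ww\iota_V\mu$ defines a
foliation $\FF_s$, the suspension of rotations of the coordinate $w_1$. The
transition functions of these defining forms do not depend on $s$.

\begin{prop}\label{p:proj}
Suppose $m\geq2$, and that $m$ is even if $q=1$. Then $\omega_\FF$ is a non-zero
constant multiple of $ds_1\ww\dots\ww ds_m$.
\end{prop}
\begin{proof}
For $\mu=dw_1\ww\dots\ww dw_q$ we have
$$
\al=(dw_1+iw_1\sigma)\ww dw_2\ww\dots\ww dw_q \ , \qquad d\al=-i\sigma\ww\al \ .
$$
The forms $\bb^0=\partial\log\|\mu\|^2$, with the Fubini-Study norm, obey the
transition rule required of the $\bb_i$. In our chart
$\bb^0=(q+1)\,\partial\log(1+|w|^2)$. Hence $\bb^0\ww\al=-i(q+1)u\,\sigma\ww\al$,
where $u=|w_1|^2/(1+|w|^2)$ extends smoothly to $\C P^q$. We can therefore take
$$
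\bb=\bb^0+ih\sigma \ , \qquad h=(q+1)u-1 \ .
$$
The equation $d\al=\bb\ww\al$ holds in this chart, and so in all charts by
continuity. Then $\dot\bb_j=ih\,dx_j$, and
$$
\omega=i^mh^m\,dx_1\ww\dots\ww dx_m\ww(d\bb^0)^q \ .
$$
As $d\bb^0$ is a non-zero multiple of the Fubini-Study form, it remains to show
that $h^m$ has non-zero mean.

The normalised squared moduli of the homogeneous coordinates are uniformly
distributed on the $q$-simplex, and $h$ is the linear function on this simplex with
values $q,-1,\dots,-1$ at the vertices. By Dirichlet's integral, the mean of $h^m$
is $m!\,q!/(m+q)!$ times the coefficient of $y^m$ in
$$
\frac{1}{(1-qy)(1+y)^q}=\exp\Big(\sum_{j\geq1}\frac{q^j+(-1)^jq}{j}\,y^j\Big) \ .
$$
All coefficients in the exponent are non-negative, and the one for $j=m$ is
positive under our assumptions. So the mean is positive.
\end{proof}

Integrals of this kind are the invariants of Futaki and Morita~\cite{FM}.

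For $q=1$ we need a second example, based on the linear flows used by
Bott~\cite{Bo}. Let $M=T^m\times S^3$, with $S^3\subset\C^2$, and for $\lambda>1$
define $\FF_{\lambda,s}$ by
$$
\al=z_1\,dz_2-\lambda z_2\,dz_1+iz_1z_2\,\sigma \ .
$$
This is the suspension of rotations of the coordinate $z_2$, which preserve the
foliation of $S^3$ defined by $z_1\,dz_2-\lambda z_2\,dz_1$.

\begin{prop}\label{p:sphere}
For $m\geq1$, the form $\omega_\FF$ is a nowhere vanishing multiple of
$d\lambda\ww ds_1\ww\dots\ww ds_m$. For $m=1$ and fixed $\lambda$, the
one-parameter family $s\mapsto\FF_{\lambda,s}$ has $TGV\neq0$ for all $s$.
\end{prop}
\begin{proof}
Where $z_1z_2\neq0$ we have $\al=z_1z_2\,\eta$, with the closed form
$\eta=d\log z_2-\lambda\,d\log z_1+i\sigma$. Let $g$ be a smooth function of
$|z_2|$ and $\lambda$, equal to $-1$ near $z_2=0$ and to $1/\lambda$ near $z_1=0$.
The poles of
$$
\bb=d\log(z_1z_2)+g\,\eta
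$$
cancel, so $\bb$ is smooth on $M$, and $d\al=\bb\ww\al$. We find
$$
d\bb=dg\ww\eta \ , \qquad
\frac{\partial\bb}{\partial s_j}=ig\,dx_j \ , \qquad
\frac{\partial\bb}{\partial\lambda}=\frac{\partial g}{\partial\lambda}\,\eta-g\,d\log z_1 \ .
$$
Put $\rho=dx_1\ww\dots\ww dx_m\ww d\arg z_1\ww d\arg z_2$. On $S^3$ the
differentials of $|z_1|$, $|z_2|$ and $g$ are proportional. Hence $\omega$ is a
non-zero constant multiple of $g^{m+1}\,dg\ww\rho$, and its integral is a non-zero
multiple of
$$
\int_{-1}^{1/\lambda}g^{m+1}\,dg=\fr@c{\lambda^{-m-2}-(-1)^m}{m+2} \ .
$$
This does not vanish for $\lambda>1$. For $m=1$ and the direction
$\partial/\partial s$, the form $\theta$ is a non-zero constant multiple of
$(1+\lambda)\,g\,dg\ww\rho$. Its integral is a non-zero multiple of
$(1+\lambda)(\lambda^{-2}-1)$.
\end{proof}

\section{Cobordism is not classified by numbers}\label{s:cob}

A \emph{measurable invariant} is a map $I$ from $\CC_{n,q}$ to a standard Borel
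space, for example to the space of sequences of real numbers, such that
$s\mapsto I(\FF_s)$ is Borel measurable for every smooth family. We call it
\emph{additive} if it is a homomorphism to a second countable locally compact
abelian group. All primary and secondary characteristic numbers are additive
measurable invariants, including those with values in $\C/\Z$ or in a finite
group.

\begin{thm}\label{t:main}
Let $q\geq1$ and $n\geq2q+2$.
\begin{enumerate}
\item No measurable invariant is injective on the cobordism group $\CC_{n,q}$ of
transversely holomorphic foliations.
\item The group $\CC_{n,q}$ contains a $\Q$-vector space of dimension
$2^{\aleph_0}$ on which every additive measurable invariant vanishes.
\end{enumerate}
\end{thm}
\begin{proof}
If $q\geq2$ or $n$ is even, use the family of Proposition~\ref{p:proj} with
$m=n-2q$, and let $\Lambda$ be a point. Otherwise $q=1$ and $n\geq5$, and we use
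the family of Proposition~\ref{p:sphere} with $m=n-3$ and $\Lambda=(1,\infty)$. In
both cases $m\geq2$, and we have a family $\FF_{\lambda,s}$ over
$S=\Lambda\times\R^m$ for which $\omega_\FF$ is a volume form.

We record three properties of these foliations.
\begin{enumerate}
\item[(a)] Up to isomorphism, $\FF_{\lambda,s}$ depends only on $\lambda$ and the
class of $s$ in $(\R/2\pi\Z)^m$, since a suspension is determined by its holonomy.
\item[(b)] For $A\in SL(m,\Z)$, the foliations $\FF_{\lambda,s}$ and
$\FF_{\lambda,As}$ are isomorphic, by a linear orientation-preserving
diffeomorphism of $T^m$.
\item[(c)] The class $[\FF_{\lambda,s}]\in\CC_{n,q}$ is additive in each $s_j$. The
required cobordism is a suspension over the product of a pair of pants with
$T^{m-1}$.
\end{enumerate}

Let $I$ be a measurable invariant. Since $m\geq2$, the group $SL(m,\Z)$ acts
ergodically on the torus. By (a) and (b), for each $\lambda$ the function
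$s\mapsto I(\FF_{\lambda,s})$ is constant almost everywhere. So
$I(\FF_{\lambda,s})=I(\FF_{\lambda,s'})$ for almost all triples $(\lambda,s,s')$.
Now consider the family formed by the disjoint union of $\FF_{\lambda,s}$ and
$\FF_{\lambda,s'}$, the second with reversed orientation. Its invariant is the
difference of the pullbacks of $\omega_\FF$ under the two projections to $S$, and
vanishes nowhere. By Theorem~\ref{t:vanish}, the two foliations are cobordant only
for a null set of triples. This proves (1).

Let $H\subset\CC_{n,q}$ be the subgroup generated by the classes
$[\FF_{\lambda,s}]$. It is divisible by (c). Given non-zero integers
$n_1,\dots,n_r$, consider the family over $S^r$ consisting of $|n_j|$ copies of the
foliation with the $j$-th parameter, for each $j$, oriented according to the sign
of $n_j$. Its invariant $\sum n_j\,\mathrm{pr}_j^*\omega_\FF$ vanishes nowhere. By
Theorem~\ref{t:vanish}, the relation $\sum n_j[\FF_{p_j}]=0$ holds only for
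$(p_1,\dots,p_r)$ in a null subset of $S^r$.

We now use Mycielski's theorem~\cite{My}: given countably many null sets in finite
powers of $\R^d$, there is a subset of $\R^d$ of cardinality $2^{\aleph_0}$ such
that no tuple of its distinct points lies in any of them. It yields $2^{\aleph_0}$
linearly independent elements of $H$. Being divisible, $H$ contains a $\Q$-vector
space of that dimension.

Finally, let $I$ be an additive measurable invariant. Characters separate the
points of its target, so we may assume that $I$ takes values in $\R/2\pi\Z$. Fix
all parameters except $s_1$ and $s_2$. By (a) and (c), for each $s_1$ the map
$s_2\mapsto I(\FF_{\lambda,s})$ is a measurable endomorphism of the circle. It is
therefore multiplication by an integer $d(s_1)$. By (c) again, $d$ is a
homomorphism from $\R$ to $\Z$, and so is zero. Thus $I$ vanishes on $H$, which
proves (2).
\end{proof}

A transversely oriented conformal foliation of real codimension two is the same as
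a transversely holomorphic foliation with $q=1$. The theorem therefore has the
following real formulation.

\begin{cor}
In every dimension $n\geq4$, transversely oriented conformal foliations of real
codimension two are not classified up to conformal foliated cobordism by measurable
invariants.
\end{cor}

\begin{rem}
The words ``almost every'' cannot be removed from Theorem~\ref{t:vanish}. If
$s_1\in2\pi\Q$, write $Ns_1\in2\pi\Z$ with $N\geq1$. By (a) and (c), the class of
$\FF_{\lambda,s}$ is unchanged on replacing $(s_1,s_2)$ by $(Ns_1,s_2/N)$, and so is
zero. Hence a dense set of members of the family bound, although $\omega_\FF$
vanishes nowhere.
\end{rem}

\section{Final comments}\label{s:last}

By (a) and (c), the suspensions of two rotations of the sphere define a
homomorphism from $(\R/2\pi\Z)\otimes(\R/2\pi\Z)$ to $\CC_{4,1}$. What prevents it
from being trivial is the form $ds_1\ww ds_2$. Dehn's invariant of polyhedra takes
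its values in a tensor product of the same kind, and it too is invisible to
measurable additive invariants. As in Mumford's theorem, our argument shows that
almost all members of a family are non-trivial without exhibiting a particular
one.

Theorem~\ref{t:vanish} excludes more than foliated cobordisms. It also excludes
singular ones, provided they are pulled back from a foliation of some closed
manifold by an arbitrary smooth map that is transverse along the boundary.

The calculations in Section~\ref{s:inv} and Lemma~\ref{l:sard} apply unchanged to
real foliations. The step that has no real analogue is Proposition~\ref{p:fin},
because the real deformation complex is elliptic only along the leaves. The same
difficulty arises for general holomorphic Haefliger structures, whose transversals
need not close up. It would be interesting to know whether Corollary~\ref{c:tgv}
holds for real analytic foliations of codimension one.

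\end{document}
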